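\documentclass[12pt]{amsart}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newcommand{\DD}{\mathbb D}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Kobayashi isometries of pseudoconvex domains]{Kobayashi isometries of pseudoconvex domains need not be holomorphic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct two bounded pseudoconvex domains in $\CC^3$ which are isometric
for the Kobayashi distance, but are neither biholomorphic nor
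anti-biholomorphic. They are not covered by products, and the isometry is
nowhere locally a product of a holomorphic and an anti-holomorphic map. This
disproves a conjecture of Gaussier and Seshadri even in its local form. We also
determine all complete Finsler metrics on a pseudoconvex domain which give the
Kobayashi distance of a dense subdomain. In particular, the Euclidean and the
real hyperbolic distances are Kobayashi distances of pseudoconvex domains.
\end{abstract}

\maketitle

\section{Introduction}

Let $k_M$ be the Kobayashi pseudodistance of a complex manifold $M$, and let
$\rho$ be the Poincar\'e distance of the unit disc $\DD$, normalized so that its
infinitesimal form is $|v|/(1-|\lambda|^2)$. Gaussier and Seshadri
\cite{GaussierSeshadri2017} conjectured that an isometry between Kobayashi
hyperbolic manifolds which are not products is holomorphic or anti-holomorphic;
see also \cite[Conjecture~1]{Chavan2025}. Rigidity of this kind is known for
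strongly and strictly convex domains
\cite{GaussierSeshadri2013,Antonakoudis2017,Edigarian2019}, for bounded symmetric
domains \cite{LemmensWalsh2025}, and for several Lempert manifolds of dimension
two \cite{Chavan2025,EdigarianDiamond,Gupta2026}. For the symmetrized bidisc it
holds even for maps defined on open parts of the disc or of a nonroyal orbit
\cite{Edigarian2026}. For strongly pseudoconvex domains see
\cite{SeshadriVerma2006}.

Read literally, the conjecture fails for elementary reasons: one can remove a
point from the bidisc, or divide the bidisc by an irreducible lattice. In these
examples the isometry is still given locally by $(z,w)\mapsto(z,\overline w)$.
Let us say that a map $f$ \emph{splits} at a point $x$ if, in suitable
holomorphic coordinates near $x$ and $f(x)$, it has the form
\[
 \CC^m\times\CC^{n-m}\ni(\xi,\eta)\longmapsto(\xi,\overline\eta),
 \qquad 0\le m\le n.
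\]
The essential question is whether every isometry splits. Our first result shows
that the answer is negative for bounded pseudoconvex domains.

\begin{theorem}\label{thm:isometry}
Let
\[
 f(z_1,z_2,w)=(z_1,\;z_2,\;z_1\overline z_2+\overline z_1z_2-\overline w).
\]
There are bounded pseudoconvex domains $\Omega_0,\Omega_1\subset\CC^3$ such that,
for $\Omega\in\{\Omega_0,\Omega_1\}$, the domain $f(\Omega)$ is pseudoconvex and
\[
 k_{f(\Omega)}(f(x),f(y))=k_\Omega(x,y),\qquad x,y\in\Omega.
\]
Moreover,
\begin{enumerate}
\item[(a)] $f$ does not split at any point;
\item[(b)] no covering of $\Omega$ or of $f(\Omega)$ is biholomorphic to a
product of two manifolds of positive dimension;
\item[(c)] $\Omega_0$ and $f(\Omega_0)$ are neither biholomorphic nor
anti-biholomorphic, while $f(\Omega_1)=\Omega_1$.
\end{enumerate}
\end{theorem}

By lifting $f$ to the universal coverings one also gets a counterexample among
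simply connected Stein manifolds.

The same method answers a more general question: which distances are Kobayashi
distances? By a \emph{Finsler metric} on a domain $X\subset\CC^n$ we mean a
continuous function $F$ on $X\times\CC^n$ such that each $F(x;\cdot)$ is a
complex norm. Its integrated distance is denoted by $d_F$. A \emph{disc} in a
set is a holomorphic map from $\DD$ with values in this set. A disc $\varphi$ in
$X$ is \emph{$F$-contracting} if
\[
 F(\varphi(\lambda);\varphi'(\lambda))\le\frac1{1-|\lambda|^2},
 \qquad\lambda\in\DD.
\]
If $d_F$ is to be a Kobayashi distance, there must be enough such discs. This
turns out to be the only obstruction.

\begin{theorem}\label{thm:realization}
Let $X\subset\CC^n$, $n\ge2$, be a pseudoconvex domain and let $F$ be a complete
Finsler metric on $X$. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] for every $x\in X$ the closed unit ball of $F(x;\cdot)$ is the closed
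convex hull of
\[
 I_F(x)=\{\varphi'(0):\varphi\text{ is $F$-contracting},\ \varphi(0)=x\};
\]
\item[(b)] there is a domain $\Omega$, dense in $X$, such that $k_\Omega=d_F$ on
$\Omega\times\Omega$;
\item[(c)] there is a pseudoconvex domain $\Omega$, dense in $X$, such that
$k_\Omega=d_F$ on $\Omega\times\Omega$.
\end{enumerate}
In \textup{(c)} one may require $\Omega$ to contain a given point of $X$.
\end{theorem}

We write $\BB^n$ for the Euclidean unit ball of $\CC^n$.

\begin{corollary}\label{cor:examples}
Let $n\ge2$. In each of the following cases $d_F$ restricts to the Kobayashi
distance of a dense pseudoconvex subdomain of $X$:
\begin{enumerate}
\item[(a)] $X=\CC^n$ and $F(x;v)=\|v\|$, where $\|\cdot\|$ is any complex norm,
for instance the Euclidean one;
\item[(b)] $X=\BB^n$ and $F(x;v)=|v|/(1-|x|^2)$, the real hyperbolic metric of
constant sectional curvature $-4$;
\item[(c)] $X=\CC^n$ and $F=tH$, where $H$ is a $C^2$ Hermitian metric which is
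Euclidean outside a compact set, and $t$ is sufficiently large.
\end{enumerate}
\end{corollary}

Thus every $C^2$ Hermitian metric in dimension at least two gives locally, up to
a constant factor, the Kobayashi distance of a pseudoconvex domain. If $\Omega$
is as in (b) and $0\in\Omega$, then
$\lambda\mapsto(\Re\lambda,\Im\lambda,0,\dots,0)$ is a distance preserving map
of a neighborhood of $0\in\DD$ into $\Omega$ with totally real image. So the
local rigidity of discs proved in \cite[Theorem~1]{Edigarian2026} does not
extend to bounded pseudoconvex domains.

If pseudoconvexity is not required, a single Kobayashi distance can come from
uncountably many complex structures, already in dimension two.

\begin{theorem}\label{thm:rotations}
Let $F(x;v)=|v|/(1-|x|^2)$ on $\BB^2\subset\CC^2=\RR^4$. There are a dense domain
$\Omega\subset\BB^2$ and a dense $G_\delta$ set $\cG\subset\SO(4)$, containing
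the identity, such that $k_{g(\Omega)}$ is the restriction of $d_F$ for every
$g\in\cG$. In particular, each map $g:\Omega\to g(\Omega)$, $g\in\cG$, is a
Kobayashi isometry. The domains $g(\Omega)$, $g\in\cG$, represent uncountably
many biholomorphism classes.
\end{theorem}

All our domains are thin neighborhoods of dense countable families of complex
curves. The curves bound the Kobayashi distance from above, and thinness bounds
it from below. The use of plurisubharmonic functions with dense poles to produce
pseudoconvex domains is classical; see \cite{Sibony1975,JarnickiPflug2013}.
Pseudoconvex domains on which the Kobayashi--Royden metric is not the derivative
of the Lempert function appear in \cite{NikolovPflug}. Here such a phenomenon is
used to prescribe the whole distance. The domains in
Theorems~\ref{thm:isometry} and~\ref{thm:rotations} are not Kobayashi complete.
We do not decide whether isometries of complete hyperbolic manifolds always
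split.

\section{Basic lemmas}

In this section $F$ is a Finsler metric, not necessarily complete, on a domain
$X\subset\CC^n$. Continuity of $F$ gives, for every $x\in X$,
\begin{equation}\label{eq:derivative}
 \frac{d_F(y,y')}{F(x;y'-y)}\longrightarrow1
 \qquad\text{as } y,y'\to x,\quad y\ne y'.
\end{equation}
A compact set $K\subset X$ will be called \emph{$F$-small} if
$F(\psi(0);\psi'(0))<1$ for every disc $\psi$ in $K$.

\begin{lemma}\label{lem:small}
\textup{(i)} If $K_1\supset K_2\supset\cdots$ are compact subsets of $X$ with
$F$-small intersection, then $K_m$ is $F$-small for large $m$.

\textup{(ii)} Let $K\subset Q\subset X$ be compact and let $A\subset\CC^n$ be an
algebraic set. If $K$ and $A\cap Q$ are $F$-small, then so is $K\cup(A\cap Q)$.
\end{lemma}

\begin{proof}
Part (i) follows from Montel's theorem and the continuity of $F$. If a disc in
$K\cup(A\cap Q)$ is not contained in $K$, then it maps a nonempty open set into
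$A$. By the identity principle it lies in $A\cap Q$. This proves (ii).
\end{proof}

The next lemma constructs the domains and gives the lower bound for their
Kobayashi distance.

\begin{lemma}\label{lem:lower}
Let $\tau$ be a continuous plurisubharmonic function on $X$, and let
$c_1<c_2<\cdots$ be such that the sets $Q_j=\{\tau\le c_j\}$ are compact and
cover $X$. For $j\ge1$ let $A_j\subset\CC^n$ be an algebraic set such that
$A_j\cap Q_j$ is $F$-small. Let $v_j:\CC^n\to[-\infty,\infty)$ be continuous,
plurisubharmonic and negative on $Q_j$, with $\{v_j=-\infty\}=A_j$. Put
\begin{equation}\label{eq:recursion}
 u_0=1,\qquad u_j=\max\{u_{j-1}+\varepsilon_jv_j,\ \tau-c_j\},\qquad
 \Omega=\bigcup_{j\ge1}\{u_j<0\}.
\end{equation}
If the numbers $\varepsilon_j>0$ are chosen successively and each is small
enough, then $\Omega$ is a pseudoconvex open set containing all the sets
$A_j\cap\{\tau<c_j\}$, and every disc in $\Omega$ is $F$-contracting.
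\end{lemma}

\begin{proof}
Each $u_j$ is finite, continuous and plurisubharmonic on $X$. Put
$K_j=\{u_j\le0\}$. The set $K_0$ is empty, hence $F$-small. Suppose that
$K_{j-1}$ is $F$-small. As $\varepsilon_j\downarrow0$, the compact sets
\[
 K_j=\{x\in Q_j:u_{j-1}(x)+\varepsilon_jv_j(x)\le0\}
\]
decrease to $K_{j-1}\cup(A_j\cap Q_j)$. By Lemma~\ref{lem:small}, $K_j$ is
$F$-small for all sufficiently small $\varepsilon_j$.

The open set $\{u_j<0\}$ contains $K_{j-1}$ and $A_j\cap\{\tau<c_j\}$. It is
pseudoconvex, since $-1/u_j$ is a plurisubharmonic exhaustion of it. Thus
$\Omega$ is an increasing union of pseudoconvex open sets, and is pseudoconvex
by the Behnke--Stein theorem.

Let $\psi$ be a disc in $\Omega$ and let $0<r<1$. The disc
$\lambda\mapsto\psi(r\lambda)$ lies in some $K_j$, so
$rF(\psi(0);\psi'(0))<1$. Letting $r\to1$, and then precomposing $\psi$ with
automorphisms of $\DD$, we see that $\psi$ is $F$-contracting.
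\end{proof}

If $\Omega\subset X$ is a domain in which every disc is $F$-contracting, then
$k_\Omega\ge d_F$ by the definition of $k_\Omega$. We now turn to the opposite
inequality.

\begin{lemma}\label{lem:upper}
Let $\Omega\subset X$ be open, and let $\cS$ be a family of discs in $X$ such
that
\begin{enumerate}
\item[(i)] every $\varphi\in\cS$ is a locally uniform limit of discs in $\Omega$;
\item[(ii)] if $\varphi\in\cS$ and $y_m\to\varphi(0)$, then for large $m$ there
are $\varphi_m\in\cS$ with $\varphi_m(0)=y_m$ and $\varphi_m\to\varphi$ locally
uniformly;
\item[(iii)] for every $x\in X$ the closed convex hull of
$\{\varphi'(0):\varphi\in\cS,\ \varphi(0)=x\}$ contains the unit ball of
$F(x;\cdot)$.
\end{enumerate}
Then $\Omega$ is connected and dense in $X$, and $k_\Omega\le d_F$ on
$\Omega\times\Omega$. Moreover, every bounded holomorphic function on $\Omega$
extends holomorphically to $X$.
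\end{lemma}

\begin{proof}
By (i) and (iii), $\Omega$ is nonempty. Fix $x_0\in\Omega$, and let $U$ be the
component of $\Omega$ containing $x_0$. Put $h=k_U(x_0,\cdot)$ on $U$ and
$h=+\infty$ on $X\setminus U$. Let $g:X\to[0,\infty]$ be the lower semicontinuous
regularization of $h$. Then $g=h$ on $\Omega$.

We first show that
\begin{equation}\label{eq:along}
 g(\varphi(\lambda))\le g(\varphi(0))+\rho(0,\lambda),
 \qquad\varphi\in\cS,\quad\lambda\in\DD.
\end{equation}
We may assume that $g(\varphi(0))<\infty$. Choose $y_m\in U$ with
$y_m\to\varphi(0)$ and $h(y_m)\to g(\varphi(0))$, and take $\varphi_m$ as in
(ii). By (i) there are discs $\psi_m$ in $U$ with
\[
 k_U(\psi_m(0),y_m)<\frac1m,\qquad
 |\psi_m(\lambda)-\varphi_m(\lambda)|<\frac1m.
\]
Hence $h(\psi_m(\lambda))\le h(y_m)+1/m+\rho(0,\lambda)$ and
$\psi_m(\lambda)\to\varphi(\lambda)$. This gives \eqref{eq:along}.

Suppose that a real function $\chi$ is differentiable at $x$ and that $g+\chi$
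has a finite local minimum at $x$. Applying \eqref{eq:along} with
$\lambda\downarrow0$, we get $-d\chi_x(\varphi'(0))\le1$ for every
$\varphi\in\cS$ with $\varphi(0)=x$. By (iii),
\begin{equation}\label{eq:subgradient}
 |d\chi_x(v)|\le F(x;v),\qquad v\in\CC^n.
\end{equation}

It follows that $g$ is finite and locally Lipschitz. This is a standard
criterion of nonsmooth analysis \cite[Section~1.7]{Clarke1998}, and we include
the argument. Let $B(a,3r)\Subset X$ be a Euclidean ball on which
$F(\cdot\,;v)\le C|v|$. Choose a $C^1$ function $\theta$ on $[0,2r)$ such that
$\theta(t)=(C+1)t$ for $t\le r$, $\theta'\ge C+1$, and $\theta(t)\to\infty$ as
$t\to2r$. Let $x,y\in B(a,r/2)$ and $g(x)<\infty$. The function
$g+\theta(|\cdot-y|)$ attains a finite minimum on $B(y,2r)$. By
\eqref{eq:subgradient}, this can happen only at $y$. Therefore
\[
 g(y)\le g(x)+(C+1)|x-y|.
\]
Since $X$ is connected and $g(x_0)=0$, the assertion follows. Finiteness of $g$
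shows that $U$ is dense in $X$, and so $U=\Omega$.

At a point where $g$ is differentiable we may take $\chi=-g$ in
\eqref{eq:subgradient}. By Rademacher's theorem, $|dg_x|\le F(x;\cdot)$ almost
everywhere. Mollifying $g$ and integrating along curves, we obtain
$g(y)\le d_F(x_0,y)$. Thus $k_\Omega\le d_F$.

Finally, let $b:\Omega\to\DD$ be holomorphic. Then
$|b(x)-b(y)|\le k_\Omega(x,y)\le d_F(x,y)$, so $b$ extends to a locally Lipschitz
function on $X$. By (i), $b\circ\varphi$ is holomorphic for every
$\varphi\in\cS$. By (iii), $db$ is complex-linear wherever it exists. Hence
$\overline\partial b=0$ in the sense of distributions, and $b$ is holomorphic on
$X$.
\end{proof}

We record a consequence of the last assertion.

\begin{lemma}\label{lem:extension}
Let $\Omega,\Omega'$ be dense subdomains of bounded convex domains $X,X'$.
Suppose that bounded holomorphic functions on $\Omega$ and $\Omega'$ extend
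holomorphically to $X$ and $X'$, respectively. Then every biholomorphism
$\Omega\to\Omega'$ extends to a biholomorphism $X\to X'$.
\end{lemma}

\begin{proof}
The map extends holomorphically to a map $X\to\overline{X'}$. By the maximum
principle, applied to the real affine functions supporting $X'$, the extension
takes values in $X'$. The inverse map extends in the same way, and the two
extensions are mutually inverse by density.
\end{proof}

\section{Proof of Theorem~\ref{thm:isometry}}

The proof has four steps. We write $x=(z,w)$, $z=(z_1,z_2)$ and
\[
 q(z)=z_1\overline z_2+\overline z_1z_2.
\]
Thus $f(z,w)=(z,q(z)-\overline w)$. This is an involution of $\CC^3$, namely a
reflection in the hyperquadric $2\Re w=q(z)$.

\medskip

\noindent
\textbf{Step 1.}
\emph{The map $f$ preserves three foliations of $\CC^3$ by complex lines, and
does not split at any point.}

\medskip

Consider the frame
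\[
 E_1(x)=(1,0,\overline z_2),\qquad
 E_2(x)=(0,1,\overline z_1),\qquad
 E_3(x)=(0,0,1).
\]
The field $E_i$ is constant along each line $x+\CC E_i(x)$, so these lines form
a foliation. We call the lines of the three foliations \emph{leaves}. We have
$E_i\circ f=E_i$, and substitution gives
\begin{equation}\label{eq:leaves}
\begin{aligned}
 f(x+\lambda E_i(x))&=f(x)+\lambda E_i(f(x)),\qquad i=1,2,\\
 f(x+\lambda E_3(x))&=f(x)-\overline\lambda E_3(f(x)).
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{eq:df}
 df(a_1E_1+a_2E_2+a_3E_3)=a_1E_1+a_2E_2-\overline a_3E_3,
 \qquad a_i\in\CC.
\end{equation}
Hence the distribution $\mathcal H=\{v:df(iv)=i\,df(v)\}$ is the kernel of
\[
 \vartheta=dw-\overline z_2\,dz_1-\overline z_1\,dz_2.
\]
The form $d\vartheta=dz_1\wedge d\overline z_2+dz_2\wedge d\overline z_1$ does
not vanish on $\mathcal H$ at any point, so $\mathcal H$ is nowhere integrable.
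For the map $(\xi,\eta)\mapsto(\xi,\overline\eta)$ the corresponding
distribution is $\{d\eta=0\}$, which is integrable. This proves (a).

\medskip

\noindent
\textbf{Step 2.}
\emph{For every leaf $L$ there is a continuous plurisubharmonic function
$v:\CC^3\to[-\infty,\infty)$ with $v\circ f=v$ and
$\{v=-\infty\}=L\cup f(L)$.}

\medskip

For $L=\{z=a\}$ take $v=\log|z-a|$. Since $z_1$ and $z_2$ play symmetric roles,
it remains to consider the leaves of $E_1$, that is, the lines
\[
 L_{b,c}=\{z_2=b,\ w=c+\overline bz_1\},\qquad b,c\in\CC.
\]
Note that $f(L_{b,c})=L_{b,-\overline c}$.

We claim that the function
\[
 V(s,\zeta,\eta)=\log\bigl(|\zeta|^2+|\eta-\overline s\zeta|^2\bigr)+|s|^2
\]
is plurisubharmonic on $\CC^3$. It tends to $-\infty$ at the line
$\zeta=\eta=0$ and is smooth elsewhere. Moreover,
\[
 V(s+a,\zeta,\eta+\overline a\zeta)
 =V(s,\zeta,\eta)+2\Re(\overline as)+|a|^2,\qquad a\in\CC.
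\]
So it suffices to examine the Levi form at the points with $s=0$ and
$(\zeta,\eta)\ne0$. The identity
\[
 |\zeta|^2+|\eta-\overline s\zeta|^2
 =|\zeta-s\eta|^2+|\eta|^2+|s|^2(|\zeta|^2-|\eta|^2)
\]
gives, near such a point,
\[
 V=\log\bigl(|\zeta-s\eta|^2+|\eta|^2\bigr)
 +\frac{2|\zeta|^2}{|\zeta|^2+|\eta|^2}\,|s|^2+O(|s|^3)
\]
with a smooth remainder. The first term is plurisubharmonic. At $s=0$ the Levi
form of the second term is nonnegative, and that of the remainder vanishes. This
proves the claim.

Put
\[
 W_{b,c}=w-c-\overline bz_1-\overline z_1(z_2-b),\qquad
 v_{b,c}=\log\bigl(|z_2-b|^2+|W_{b,c}|^2\bigr)+|z_1|^2.
\]
Then $v_{b,c}=V(z_1,z_2-b,w-c-\overline bz_1)$ is plurisubharmonic, and its pole
set is $L_{b,c}$. Since
\[
 W_{b,c}\circ f=z_1\overline z_2-\overline w-c-\overline bz_1+b\overline z_1
 =-\overline{W_{b,-\overline c}},
\]
we have $v_{b,c}\circ f=v_{b,-\overline c}$. Thus
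$v=v_{b,c}+v_{b,-\overline c}$ has the required properties.

\medskip

\noindent
\textbf{Step 3.}
\emph{Construction of the domains.}

\medskip

Let $Y\subset\CC^3$ be a bounded convex domain. For $x\in Y$ and $i=1,2,3$, let
$\sigma_{x,i}$ be the Riemann map of $\DD$ onto the convex domain
$\{\lambda:x+\lambda E_i(x)\in Y\}$, with $\sigma_{x,i}(0)=0$ and
$R_i^Y(x):=\sigma_{x,i}'(0)>0$. By the Carath\'eodory kernel theorem,
$\sigma_{x,i}$ depends continuously on $x$ in the topology of locally uniform
convergence. Hence
\begin{equation}\label{eq:ell1}
 F_Y\Bigl(x;\sum_{i=1}^3a_iE_i(x)\Bigr)=\sum_{i=1}^3\frac{|a_i|}{R_i^Y(x)}
\end{equation}
is a Finsler metric on $Y$. For every leaf $L$ it restricts to the Poincar\'e
metric of $L\cap Y$. By the Schwarz lemma, every compact subset of $L\cap Y$ is
$F_Y$-small. The family
\[
 \cS_Y=\bigl\{\lambda\mapsto x+\sigma_{x,i}(\omega\lambda)E_i(x):
 x\in Y,\ i=1,2,3,\ |\omega|=1\bigr\}
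\]
satisfies conditions (ii) and (iii) of Lemma~\ref{lem:upper} for $F_Y$.

Now put
\[
 \tau_0=|z|^2+|w|^2,\qquad\tau_1=|z|^2+|w-q(z)/2|^2.
\]
Then $\tau_0\circ f=|z|^2+|w-q(z)|^2$ and $\tau_1\circ f=\tau_1$. The functions
$\tau_0$, $\tau_0\circ f$ and $\tau_1$ are proper, vanish only at the origin, and
have the Taylor expansion $|x|^2+O(|x|^3)$. Fix $r>0$ so small that the sets on
which they are less than $r^2$ lie in a ball on which all three functions are
convex. Let $\tau\in\{\tau_0,\tau_1\}$ and
\[
 X=\{\tau<r^2\},\qquad X'=f(X)=\{\tau\circ f<r^2\}.
\]
These are bounded convex domains. By \eqref{eq:leaves},
$R_i^{X'}\circ f=R_i^X$. Together with \eqref{eq:df} this shows that
\begin{equation}\label{eq:F-isometry}
 d_{F_{X'}}(f(x),f(y))=d_{F_X}(x,y),\qquad x,y\in X.
\end{equation}

Choose a countable dense subset of $X$. List the leaves through its points as
$L_1,L_2,\dots$, repeating each of them infinitely often. Take
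$c_j\uparrow r^2$ and $A_j=L_j\cup f(L_j)$. Let $v_j$ be the function from
Step~2 for $L_j$, with a constant subtracted so that it is negative on $X$, and
hence on $X'$. A disc in $A_j$ lies in a single leaf. Consequently, compact
subsets of $A_j\cap X$ are $F_X$-small, and compact subsets of $A_j\cap X'$ are
$F_{X'}$-small.

We apply Lemma~\ref{lem:lower} at the same time to $(X,F_X,\tau)$ and to
$(X',F_{X'},\tau\circ f)$, with the same $c_j$, $A_j$ and $v_j$. At each stage
we choose one $\varepsilon_j$ which is small enough for both. Since
$v_j\circ f=v_j$, the functions \eqref{eq:recursion} on $X'$ are the functions
$u_j\circ f$. We obtain pseudoconvex open sets $\Omega\subset X$ and
$f(\Omega)\subset X'$, in which all discs are $F_X$-contracting and
$F_{X'}$-contracting, respectively.

For every $j$ the set $\Omega$ contains $L_j\cap X$, and $f(\Omega)$ contains
$f(L_j)\cap X'$. By the continuity of the Riemann maps, condition (i) of
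Lemma~\ref{lem:upper} holds for $\cS_X$ and for $\cS_{X'}$. Hence $\Omega$ and
$f(\Omega)$ are dense subdomains of $X$ and $X'$, and on these domains
\[
 k_\Omega=d_{F_X},\qquad k_{f(\Omega)}=d_{F_{X'}}.
\]
By \eqref{eq:F-isometry}, $f$ is a Kobayashi isometry. Let $\Omega_0$ and
$\Omega_1$ be the domains obtained from $\tau_0$ and $\tau_1$. For $\tau=\tau_1$
all the functions $u_j$ are $f$-invariant, so $f(\Omega_1)=\Omega_1$.

\medskip

\noindent
\textbf{Step 4.}
\emph{Assertions \textup{(b)} and \textup{(c)} hold.}

\medskip

Suppose that $M_1\times M_2\to\Omega$ is a holomorphic covering, where
$\dim M_i>0$. A covering of a hyperbolic manifold is a local isometry for the
Kobayashi distances, and $k_{M_1\times M_2}=\max\{k_{M_1},k_{M_2}\}$; see
\cite{Kobayashi1998}. By \eqref{eq:derivative}, for $x\in\Omega$ there is a
decomposition $\CC^3=T_1\oplus T_2$ into nonzero complex subspaces such that
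\[
 F_X(x;v_1+v_2)=\max\{F_X(x;v_1),F_X(x;v_2)\},\qquad v_i\in T_i.
\]
The set of extreme points of the closed unit ball of such a norm contains a
two-dimensional torus. For the norm \eqref{eq:ell1} this set consists of three
circles, a contradiction. The same argument applies to $f(\Omega)$. This proves
(b).

Now let $\tau=\tau_0$, so that $X$ is a ball. Suppose that $f(\Omega_0)$ is
biholomorphic to $\Omega_0$ or to its image under complex conjugation. By
Lemmas~\ref{lem:upper} and~\ref{lem:extension}, there is a biholomorphism
$G:X'\to X$. We may assume that $G(0)=0$. In the coordinates
$s=(z_1+z_2)/\sqrt2$, $t=(z_1-z_2)/\sqrt2$ we have $q=|s|^2-|t|^2$. Hence $X'$
is invariant under the rotations
\[
 (s,t,w)\longmapsto(\alpha s,\beta t,w),\qquad|\alpha|=|\beta|=1.
\]
Automorphisms of a ball fixing its center are linear. Therefore
$\widetilde G=dG_0^{-1}\circ G$ commutes with these rotations. It maps $X'$ onto
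a Hermitian ellipsoid $\mathcal E$, and $d\widetilde G_0$ is the identity.
Comparing Taylor coefficients, we find that near the origin
\[
 \widetilde G(s,t,w)=(s\,a(w),\,t\,b(w),\,m(w)),\qquad
 a(0)=b(0)=1,\quad m(0)=0.
\]
So $\widetilde G$ and its inverse are the identity on the convex sets
$X'\cap\{w=0\}$ and $\mathcal E\cap\{w=0\}$, and these sets coincide. Thus
\[
 \bigl\{(s,t):|s|^2+|t|^2+(|s|^2-|t|^2)^2<r^2\bigr\}
\]
is a Hermitian ellipsoid. It is invariant under the rotations and under the
exchange of $s$ and $t$, so it is a round ball. However, its radius is $r$ in
the directions with $|s|=|t|$, and is less than $r$ along the axes. This
contradiction proves (c) and completes the proof of
Theorem~\ref{thm:isometry}.

\section{Proof of Theorem~\ref{thm:realization}}

The implication (c)$\Rightarrow$(b) is trivial. We prove the other two in three
steps. Let $\cS$ be the family of all maps $\varphi$, holomorphic near
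$\overline\DD$, such that $\varphi(\overline\DD)\subset X$ and
\begin{equation}\label{eq:strict}
 \max_{|\lambda|\le1}\,(1-|\lambda|^2)F(\varphi(\lambda);\varphi'(\lambda))<1.
\end{equation}
These conditions are stable under small perturbations in $C^1(\overline\DD)$.

\medskip

\noindent
\textbf{Step 1.}
\emph{Let $\varphi\in\cS$, let $Q\subset X$ be compact and let $\delta>0$. There
are an algebraic curve $A\subset\CC^n$ and a map $\psi$, holomorphic near
$\overline\DD$ with values in $A$, such that $A\cap Q$ is $F$-small and
$|\psi-\varphi|<\delta$ on $\overline\DD$.}

\medskip

We may replace $\varphi$ by a nearby polynomial map $P=(P_1,\dots,P_n)\in\cS$.
After adding small terms of high degree, we may assume that $\deg P_1$ and
$\deg P_n$ are positive and coprime. Here we use $n\ge2$. The degree of the
field $\CC(\lambda)$ over $\CC(P_1,\dots,P_n)$ divides both numbers, so
\begin{equation}\label{eq:field}
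 \CC(P_1,\dots,P_n)=\CC(\lambda).
\end{equation}

The curve $P(\CC)$ may contain large discs away from $P(\overline\DD)$. We
destroy them by ramification, as in the classical theorems on totally ramified
values. Let $a_1,a_2,\dots$ be distinct points which form a dense subset of
$\CC\setminus\overline\DD$, and put
\[
 p_m(\lambda)=\prod_{i=1}^m(\lambda-a_i),\qquad
 \Sigma_m=\{(\lambda,\mu)\in\CC^2:\mu^2=p_m(\lambda)\}.
\]
The curve $\Sigma_m$ is smooth and irreducible. With $e_n=(0,\dots,0,1)$, define
\[
 \Psi_m:\Sigma_m\to\CC^n,\qquad
 \Psi_m(\lambda,\mu)=P(\lambda)+\varepsilon_m\mu e_n.
\]
The first component of $\Psi_m$ is $P_1(\lambda)$. Hence $\Psi_m$ is proper, and
its image $A_m$ is an algebraic curve. There is also $R\ge1$, independent of $m$
and $\varepsilon_m$, such that $|\lambda|\le R$ on $\Psi_m^{-1}(Q)$.

By \eqref{eq:field}, the function field of $\Sigma_m$ is generated by $P_n$ and
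$\mu$ over $\CC(P_1,\dots,P_{n-1})$, and this extension is finite. For all but
finitely many $\varepsilon$, the function $P_n+\varepsilon\mu$ is a primitive
element. Choose such an $\varepsilon_m>0$ with
\begin{equation}\label{eq:eps}
 \varepsilon_m\max_{|\lambda|\le R}|p_m(\lambda)|^{1/2}<\frac1m.
\end{equation}
Then $\Psi_m$ is the normalization of $A_m$. In particular, every nonconstant
disc in $A_m$ lifts to $\Sigma_m$.

We claim that $A_m\cap Q$ is $F$-small for large $m$. Otherwise, along a
subsequence, there are discs $\psi_m$ in $A_m\cap Q$ with
$F(\psi_m(0);\psi_m'(0))\ge1$. Let $(\ell_m,\mu_m)$ be their lifts. Since
$|\ell_m|\le R$, we may assume that $\ell_m\to\ell$ locally uniformly. By
\eqref{eq:eps}, $\psi_m\to P\circ\ell$. This limit takes values in $Q$, and
\begin{equation}\label{eq:limit}
 F\bigl(P(\ell(0));P'(\ell(0))\bigr)\,|\ell'(0)|\ge1.
\end{equation}
In particular, $\ell$ is nonconstant.

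Suppose that $\ell(\DD)\not\subset\overline\DD$. The open set on which
$|\ell|>1$ and $\ell'\ne0$ has nonempty open image, so $\ell-a_i$ has a simple
zero for some $i$. By Hurwitz's theorem, so does $\ell_m-a_i$ for large $m$. Then
$p_m\circ\ell_m$ has a simple zero, which is impossible because
$p_m\circ\ell_m=\mu_m^2$. Therefore $\ell(\DD)\subset\DD$. By \eqref{eq:strict}
and the Schwarz--Pick lemma, the left side of \eqref{eq:limit} is less than
$|\ell'(0)|/(1-|\ell(0)|^2)\le1$. This contradiction proves the claim.

The polynomial $p_m$ has a holomorphic square root near $\overline\DD$. For
large $m$ we may therefore take $A=A_m$ and
$\psi=P+\varepsilon_m\sqrt{p_m}\,e_n$.

\medskip

\noindent
\textbf{Step 2.}
\emph{Condition \textup{(a)} implies condition \textup{(c)}.}

\medskip

Fix $x_0\in X$. Let $\tau$ be a continuous plurisubharmonic exhaustion of $X$,
and put $c_j=j$. Choose a sequence $\varphi_j\in\cS$, every tail of which is
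dense in $\cS$ for the supremum norm on $\overline\DD$. Apply Step~1 to
$\varphi_j$, $Q_j=\{\tau\le j\}$ and $\delta=1/j$. We get a curve and a disc
$\psi_j$ in it. Let $A_j$ be the union of this curve and the point $x_0$. Then
$A_j\cap Q_j$ is $F$-small. If $A_j$ is defined by polynomials
$g_1,\dots,g_N$, take
\[
 v_j=\log\bigl(|g_1|^2+\dots+|g_N|^2\bigr)-C_j,
\]
with $C_j$ so large that $v_j<0$ on $Q_j$. Lemma~\ref{lem:lower} gives a
pseudoconvex open set $\Omega\ni x_0$ in which every disc is $F$-contracting.

We verify the assumptions of Lemma~\ref{lem:upper}. Every $\varphi\in\cS$ is the
uniform limit of a subsequence of $(\psi_j)$. For large $j$ in this subsequence,
$\psi_j$ lies in $A_j\cap\{\tau<j\}\subset\Omega$. This is (i). Condition (ii)
holds because small translates of an element of $\cS$ belong to $\cS$. If
$\varphi$ is $F$-contracting and $0<r<1$, then $\varphi(r\,\cdot)\in\cS$. Hence
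(iii) follows from (a). Thus $\Omega$ is a dense domain and $k_\Omega=d_F$ on
$\Omega\times\Omega$. Completeness of $F$ was not used in this step.

\medskip

\noindent
\textbf{Step 3.}
\emph{Condition \textup{(b)} implies condition \textup{(a)}.}

\medskip

Fix $x\in X$. The set $I_F(x)$ contains $0$ and is contained in the closed unit
ball of $F(x;\cdot)$. Let $\Lambda$ be a real linear functional on $\CC^n$, and
let $s>\sup_{I_F(x)}\Lambda$. By the Hahn--Banach theorem, it is enough to prove
that $\Lambda\le sF(x;\cdot)$.

Since $F$ is complete, closed $d_F$-balls are compact. So any sequence of
$F$-contracting discs whose centers tend to $x$ has a subsequence converging to
an $F$-contracting disc. Consequently, there is a neighborhood $U$ of $x$ such
that $\Lambda(\varphi'(0))\le s$ for all $F$-contracting discs with
$\varphi(0)\in U$. Precomposing with automorphisms of $\DD$, we get
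\begin{equation}\label{eq:Lambda}
 \Lambda(\varphi'(\lambda)\xi)\le\frac{s|\xi|}{1-|\lambda|^2},
 \qquad\xi\in\CC,
\end{equation}
whenever $\varphi$ is $F$-contracting and $\varphi(\lambda)\in U$.

By (b) and \eqref{eq:derivative}, every disc in $\Omega$ is $F$-contracting. Let
$y,y'\in\Omega$ be close to $x$, and join them by a chain of discs in $\Omega$
whose length is close to $k_\Omega(y,y')=d_F(y,y')$. The images of the
corresponding geodesic segments of $\DD$ form a path of small $F$-length, so
this path stays in $U$. Integrating \eqref{eq:Lambda} along it and taking the
infimum over the chains, we obtain
\[
 \Lambda(y'-y)\le s\,d_F(y,y').
\]
By density, this holds for all $y,y'\in X$ close to $x$. Taking $y=x$,
$y'=x+tv$ and using \eqref{eq:derivative} as $t\downarrow0$, we get
$\Lambda(v)\le sF(x;v)$. Theorem~\ref{thm:realization} is proved.

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
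We show in each case that every $F$-unit vector at $x$ belongs to $I_F(x)$. In
case (a) take $\varphi(\lambda)=x+\lambda v$.

In case (b), the complex line through $x$ in the given direction meets $\BB^n$
in a round disc of radius $r\le1$. On this disc $F$ is $1/r$ times the
Poincar\'e metric. Let $\sigma$ map $\DD$ biholomorphically onto it, with
$\sigma(0)=x$, and put $\varphi(\lambda)=\sigma(r\lambda)$. Then
\[
 F(\varphi(\lambda);\varphi'(\lambda))=\frac1{1-r^2|\lambda|^2}.
\]
So $\varphi$ is $F$-contracting, and a rotation of $\lambda$ makes $\varphi'(0)$
equal to the given unit vector.

In case (c), let $H(x;v)=1$ and $\gamma(s)=x+(s+bs^2)v$. Choose $b\in\CC$ so that
the function
\[
 G(s)=H(\gamma(s);\gamma'(s))^2=|1+2bs|^2H(\gamma(s);v)^2
\]
has a critical point at $s=0$. The numbers $b$ are bounded uniformly in $(x,v)$.
Hence $G(s)\le1+C|s|^2$ for $|s|\le1$, with $C\ge1$ independent of $(x,v)$. For
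$t^2\ge C$ the disc $\varphi(\lambda)=\gamma(\lambda/t)$ satisfies
\[
 F(\varphi(\lambda);\varphi'(\lambda))^2=G(\lambda/t)\le1+|\lambda|^2
 \le\frac1{(1-|\lambda|^2)^2},
\]
and $\varphi'(0)=v/t$ is an arbitrary $F$-unit vector.
\end{proof}

\section{Proof of Theorem~\ref{thm:rotations}}

Here $X=\BB^2$, $F$ is the real hyperbolic metric, and $\cS$ is the family
defined by \eqref{eq:strict}. We have seen that $\cS$ satisfies conditions (ii)
and (iii) of Lemma~\ref{lem:upper}. Call a compact set $K\subset\BB^2$
\emph{totally small} if $g(K)$ is $F$-small for all $g\in\SO(4)$. Since $\SO(4)$
is compact, Lemma~\ref{lem:small}(i) remains true for totally small sets. There
are three steps.

\medskip

\noindent
\textbf{Step 1.}
\emph{Let $Q\subset\BB^2$ be a closed ball centered at $0$, let $K\subset Q$ be
totally small, and let $A$ be an algebraic curve such that $A\cap Q$ is
$F$-small. Then $K\cup g_0^{-1}(A\cap Q)$ is totally small for every
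$g_0\in\SO(4)$.}

\medskip

Let $g\in\SO(4)$ and $T=gg_0^{-1}$. Consider a nonconstant disc $\psi$ in
$g(K)\cup T(A\cap Q)$ which does not lie in $g(K)$. It maps a nonempty open set
into $T(A)$. Comparing tangent planes at a regular point, we see that $T$ maps
some complex line onto a complex line. The same is then true of the orthogonal
line. Since $T$ preserves orientation, it is complex-linear on both lines or
conjugate-linear on both. Thus $T$ is unitary or anti-unitary. In either case
$T(A)$ is an algebraic curve and $T(A\cap Q)$ is $F$-small. By the identity
principle, $\psi$ lies in $T(A\cap Q)$. Hence $F(\psi(0);\psi'(0))<1$.

\medskip

\noindent
\textbf{Step 2.}
\emph{Construction of $\Omega$ and $\cG$.}

\medskip

Let $e_1,e_2,e_3$ be orthonormal vectors in $\RR^4$. For $i=1,2,3$ let $B_i$ be
the closed ball of radius $\delta<1/8$ with center $(i/4)e_i$. For small
$\delta$, the Cauchy estimates show that $K_0=B_1\cup B_2\cup B_3$ is totally
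small. We also take $\delta$ so small that the set
\[
 \mathcal N=\{g\in\SO(4):g(B_i)\cap B_i\ne\varnothing,\ i=1,2,3\}
\]
contains no nontrivial subgroup. This is possible because $\mathcal N$ shrinks
to the identity as $\delta\to0$.

Let $\cS_0\subset\cS$ be countable and dense for the supremum norm, and let
$\Gamma\subset\SO(4)$ be a countable dense set containing the identity. Enumerate
$\cS_0\times\Gamma\times\mathbb N$ as $(\varphi_j,g_j,m_j)$, $j\ge1$. Suppose
that a totally small set $K_{j-1}$ has been constructed. Choose a closed ball
$Q_j\subset\BB^2$ centered at $0$ whose interior contains $K_{j-1}$ and
$\varphi_j(\overline\DD)$. By Step~1 of the proof of
Theorem~\ref{thm:realization}, there is an algebraic curve $A_j$ such that
$A_j\cap Q_j$ is $F$-small and contains a closed analytic disc at uniform
distance less than $1/m_j$ from $\varphi_j$. By Step~1 above, the set
$K_{j-1}\cup g_j^{-1}(A_j\cap Q_j)$ has a totally small compact neighborhood
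$K_j\subset\BB^2$. Since $A_j$ has measure zero, we may assume that
\[
 \vol(K_j\setminus K_{j-1})<2^{-j}\vol(B_1).
\]

The set $\Omega=\bigcup_jK_j$ is open. As in Lemma~\ref{lem:lower}, for every
$g\in\SO(4)$ all discs in $g(\Omega)$ are $F$-contracting. For $\varphi\in\cS_0$
and $m\in\mathbb N$, let $\mathcal U_{\varphi,m}$ be the set of those $g$ for
which $g(\Omega)$ contains a closed analytic disc at uniform distance less than
$1/m$ from $\varphi$. This set is open and contains $\Gamma$. Put
\[
 \cG=\bigcap_{\varphi,m}\mathcal U_{\varphi,m}.
\]
For $g\in\cG$ the set $g(\Omega)$ satisfies condition (i) of
Lemma~\ref{lem:upper}. Hence it is a dense domain, and its Kobayashi distance is
the restriction of $d_F$.

\medskip

\noindent
\textbf{Step 3.}
\emph{If $g,g'\in\cG$ and the domains $g(\Omega)$ and $g'(\Omega)$ are
biholomorphic, then $g'\in\operatorname{U}(2)g$.}

\medskip

By Lemmas~\ref{lem:upper} and~\ref{lem:extension}, a biholomorphism between
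these domains extends to an automorphism $G$ of $\BB^2$. It preserves $d_F$, so
$dG_0$ is conformal. If $a=G(0)$, the singular values of $dG_0$ are $1-|a|^2$ and
$(1-|a|^2)^{1/2}$. Hence $a=0$ and $G\in\operatorname{U}(2)$. Thus
$(g')^{-1}Gg$ belongs to the stabilizer of $\Omega$ in $\SO(4)$.

Let $h$ be an element of this stabilizer. Since
$\vol(\Omega\setminus K_0)<\vol(B_1)$, each ball $h(B_i)$ meets $K_0$. Comparing
distances from the origin, we see that it meets $B_i$. So the stabilizer is
contained in $\mathcal N$, and is trivial. Therefore $g'=Gg$.

The cosets of $\operatorname{U}(2)$ are closed and nowhere dense in $\SO(4)$. By
Baire's theorem, $\cG$ meets uncountably many of them. The proof of
Theorem~\ref{thm:rotations} is complete.

\end{document}
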